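\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\codim}{\operatorname{codim}}
\renewcommand{\O}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\p}{\mathbb P}
\newcommand{\map}{\dashrightarrow}
\newcommand{\step}[2]{\medskip\noindent{\it #1} #2}

\begin{document}

\title[Conic-connected varieties]{Conic-connected varieties with arbitrary singularities, in any characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a projective variety in which two general points lie on an irreducible conic has Picard number at most two, whatever its singularities and whatever the characteristic. We classify the normalizations of Picard number two. The list found by Ionescu and Russo for complex manifolds has to be enlarged by the singular hyperplane sections of Segre varieties and by one series of determinantal varieties. The Fano property of conic-connected manifolds extends to canonical singularities in characteristic zero. It fails for normal varieties, and it fails for smooth varieties in every positive characteristic.
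\end{abstract}

\maketitle

\section*{Introduction}

After linear spaces, the simplest rationally connected varieties are the \emph{conic-connected} ones, in which two general points lie on an irreducible conic. Ionescu and Russo \cite[Theorem 2.2]{IR} proved that a smooth complex conic-connected variety $X\subset\p^N$ is Fano. They also showed that either $\Pic(X)$ is generated by the hyperplane class and the index is at least $\frac{\dim X+1}2$, or $X$ belongs to a short list. Paterno \cite{Pa} extended this to ample polarizations on complex manifolds. Conics through three points are studied in \cite{KS}, cubics through two points in \cite{OP}, and pairs of lines on possibly singular varieties in \cite{MMT}. The proof in \cite{IR} needs both smoothness and characteristic zero: it counts dimensions by deformation theory, intersects arbitrary divisors with curves, and contracts extremal rays.

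Our main results, Theorem~\ref{main} and Corollary~\ref{cor}, remove both hypotheses from the classification. Every conic-connected variety $X\subset\p^N$, over any algebraically closed field, has Picard number at most two. On its normalization, either the hyperplane class generates the line bundles modulo numerical equivalence, or we get one of the following: a quadratic Veronese variety, a Segre product, an irreducible hyperplane section of a Segre product, or the locus in $\p^m\times\p^b$ where the first $c+1$ coordinates of the two factors are proportional. The smooth members of this list are those of \cite{IR}. In characteristic zero the polarization only has to be ample.

The rest of the theorem of Ionescu and Russo does not hold in this generality. The Fano property and the bound on the index survive for canonical singularities in characteristic zero. However, in every positive characteristic there are \emph{smooth} conic-connected hypersurfaces with ample canonical bundle (Proposition~\ref{charp}). Over any field there are normal ones (Proposition~\ref{normal}).

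As in \cite{IR}, we use the quotient by chains of lines, due to Campana \cite{Ca} and to Koll\'ar, Miyaoka and Mori (see \cite[IV.4]{Ko}), and the scroll lying over a line of this quotient. In place of extremal contractions, we use these scrolls to build a finite cover of $X$ that belongs to the list. A fixed point argument then shows that the cover is trivial.

We also need to know that a normal polarized variety connected by rational curves of degree one is a projective space. For complex manifolds this is due to Andreatta, Ballico and Wi\'sniewski \cite{ABW}. Kachi and Koll\'ar record the positive characteristic version as open \cite[after Theorem 4]{KK}. In Theorem~\ref{lines} we deduce it from a lemma of theirs.

One case is left unsettled. In positive characteristic, if the polarization is ample but does not come from a projective model, we prove the bound on the Picard number but not the classification in Picard number two.

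We work over an algebraically closed field $k$. Varieties are integral, and $\rho(X)=\dim N_1(X)$. A polarized variety $(X,L)$ is a projective variety with an ample line bundle, and degrees are taken with respect to $L$. Pull-backs of divisor classes keep their names. Projective bundles parametrize quotients.

\section{Varieties connected by lines}

A \emph{line} on a polarized variety is an irreducible rational curve of degree one. Lines form finitely many proper families. By bend and break, only finitely many of them pass through two distinct points. We call $(X,L)$ \emph{line-connected} if two general points lie on a line.

\begin{Theorem}\label{lines}
A normal line-connected polarized variety $(X,L)$ of dimension $n$ is isomorphic to $(\p^n,\O(1))$.
\end{Theorem}

\begin{proof}
We may assume $n\ge2$. By \cite[Lemma 8]{KK}, valid in any characteristic, a normal polarized variety with an $(n-1)$-dimensional family of curves of degree one through a smooth point is $(\p^n,\O(1))$, provided that
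\begin{equation}\label{KK}
-K_X\cdot L^{n-1}>(n-1)L^n .
\end{equation}
So it suffices to prove \eqref{KK}. Choose a variety $M$ of maps $u:\p^1\to X$ of degree one such that $u\mapsto(u(0),u(\infty))$ is a flat morphism to $X\times X$ avoiding the diagonal. Fix a general point $y$ and let $M_y=\{u\in M: u(0)=y\}$.

\step{Step}{I.} The vectors $u'(0)$, for $u\in M_y$, span $T_yX$.

Otherwise there are local coordinates $z_1,\dots,z_n$ at $y$ such that $z_1\circ u$ vanishes to order at least two at $0$ for every $u\in M_y$. Give $z_1$ weight $2$ and the other coordinates weight $1$. A section of $mL$ whose expansion at $y$ has no term of weight $\le m$ vanishes on all these lines, hence on $X$. So $h^0(mL)$ is at most the number of monomials of weight $\le m$, which is asymptotic to $m^n/(2\cdot n!)$. This gives $L^n\le\frac12$, which is absurd.

\step{Step}{II.} Conclusion.

Choose $u_1,\dots,u_n\in M_y$ with independent derivatives at $0$, and put $x_i=u_i(\infty)$. Let $C$ be a general complete intersection curve through $y$, cut out by high multiples of $L$. It misses the $x_i$ and the singular locus. By flatness, $u_i$ deforms with $u(\infty)=x_i$ fixed and $u(0)$ moving along $C$.

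After passing to a common finite cover $B\to C$, we get $\p^1$-bundles $S_i\to B$ of lines, mapping to $X$, each with two disjoint sections. One section is contracted to $x_i$, and the other, $s_i$, maps through $B\to C$. Then $L\equiv s_i$ on $S_i$. So the relative tangent bundle $N_i$ of $S_i$ along $s_i$ has degree $s_i^2=L\cdot B$. The natural map $\bigoplus N_i\to T_X|_B$ is an isomorphism at the point of $B$ corresponding to $(u_1,\dots,u_n)$. Hence $-K_X\cdot B\ge nL\cdot B$, and \eqref{KK} follows.
\end{proof}

We recall two standard facts, valid in any characteristic.

\begin{itemize}
\item[(Q)] Let $(X,L)$ be normal and let $A$ be a set of numerical classes of lines. There are a dense open subset $X^0$ and a proper morphism $\pi:X^0\to Z^0$ whose fibres are the equivalence classes for the relation ``joined by a chain of lines with classes in $A$''. The chains may be taken of bounded length \cite[IV.4.16]{Ko}. After shrinking, $Z^0$ is smooth and $\pi$ is flat with irreducible fibres. We call $\pi$ the \emph{quotient by $A$}.
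\item[(N)] Consider a proper family of connected $1$-cycles with rational components. If all points of a closed set $V$ are joined to a fixed point by chains of members of bounded length, then every curve in $V$ is numerically a linear combination of components of members \cite[IV.3.13.3]{Ko}.
\end{itemize}

The next lemma is a form of bend and break.

\begin{Lemma}\label{ruled}
Let $S\to B$ be a $\p^1$-bundle over a smooth projective curve. Let $\psi:S\map Z$ be a non-constant rational map that is defined along a section $\sigma$ and contracts it.
\begin{itemize}
\item[(i)] We have $\sigma^2\le0$. Hence every curve on $S$ is numerically a non-negative combination of $\sigma$ and a fibre.
\item[(ii)] Suppose that $\psi$ is also defined along a section $\sigma'$ and contracts it to a different point. Then, after a finite base change, $S=\p^1\times B$, the two sections lie over $0$ and $\infty$, and $\psi$ factors through $\p^1$.
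\end{itemize}
\end{Lemma}

\begin{proof}
Take a regular function near $\psi(\sigma)$ that vanishes there and has non-zero pull-back. The divisor of the pull-back is $e\sigma+R$, where $e>0$ and $R$ is effective near $\sigma$ and does not contain $\sigma$. Thus $e\sigma^2=-R\cdot\sigma\le0$.

In (ii) the sections are disjoint, so $\sigma^2=-\sigma'^2$ and both numbers vanish. Then $R$ misses $\sigma$, so the normal bundle of $\sigma$ is torsion. A finite base change makes it trivial, and $S$ becomes a product. The rigidity lemma gives the last assertion.
\end{proof}

\begin{Lemma}\label{bundle}
Let $f:Y\to S$ be an equidimensional projective morphism from a normal variety onto a smooth variety, and let $L$ be $f$-ample. Suppose that the general fibre is irreducible and generically reduced, with reduction $(\p^a,\O(1))$. If $\operatorname{char}k=0$, or if $L$ is globally generated, then $(Y,L)\simeq(\p(\E),\O(1))$ for a vector bundle $\E$ on $S$.
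\end{Lemma}

\begin{proof}
Since $Y$ is normal, the general fibre has no embedded components, so it is $\p^a$. In characteristic zero the statement is now the case $e=1$ of \cite[Propositions 3.1 and 3.5]{HN}.

If $L$ is globally generated, we get a finite morphism $Y\to\p^N\times S$ that embeds the general fibre as a linear space. This defines a rational map from $S$ to a Grassmannian. Each of its limit values at $s\in S$ is one of the finitely many components of the image of $Y_s$. So the map is a morphism, by Zariski's main theorem. The resulting morphism $Y\to\p(\E)$ is finite and birational, hence an isomorphism.
\end{proof}

\section{Classification of conic-connected varieties}

\begin{Definition}
A \emph{conic} on a polarized variety $(X,L)$ is an irreducible rational curve of degree two. We call $(X,L)$ a \emph{CC-variety} if two general points of $X$ lie on a conic.
\end{Definition}

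For $b\ge1$, $0\le c\le b$ and $c<m$, put
\[
X_{m,b,c}=\{(x,y)\in\p^m\times\p^b:\ x_iy_j=x_jy_i\ \text{ for } 0\le i,j\le c\},
\]
polarized by $\O(1,1)$. This determinantal variety is normal, of dimension $m+b-c$. For $c=0$ it is the Segre product, and for $c=b$ it is the blow-up of $\p^m$ along $\p^{m-b-1}$. In all other cases it is singular.

It is a CC-variety. Indeed, scale two general points so that $x_i=y_i$ and $x'_i=y'_i$ for $i\le c$; they are joined by the conic $(sx+tx',sy+ty')$. The varieties in (iii) below are CC-varieties too, since the hyperplane cuts a conic on the quadric $\langle x,x'\rangle\times\langle y,y'\rangle$.

\begin{Theorem}\label{main}
Let $(X,L)$ be a normal CC-variety of dimension $n$. Then $\rho(X)\le2$. Assume in addition that
\begin{itemize}
\item[$(*)$] $\operatorname{char}k=0$, or $|L|$ is base point free and defines a birational map.
\end{itemize}
Then either $L$ generates $\Pic(X)$ modulo numerical equivalence, or $(X,L)$ is isomorphic to one of the following, where $L=\O(1,1)$ in {\rm(ii)--(iv)}:
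\begin{enumerate}
\item[(i)] $(\p^n,\O(2))$.
\item[(ii)] $X_{m,b,c}$, with $1\le c\le b$, $c<m$ and $n=m+b-c$.
\item[(iii)] The divisor $x_0y_0+\dots+x_cy_c=0$ in $\p^m\times\p^b$, with $2\le c\le\min(m,b)$ and $n=m+b-1$.
\item[(iv)] $\p^m\times\p^b$, with $m,b\ge1$ and $n=m+b$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor}
\begin{itemize}
\item[(i)] Let $X\subset\p^N$ be any CC-variety, over any $k$. Then $\rho(X)\le2$, and the classification of Theorem~\ref{main} applies to the normalization of $X$. If $\rho(X)=2$, then $X$ is rational.
\item[(ii)] In characteristic zero, a CC-variety $(X,L)$ of dimension $n$ with canonical singularities is Fano. If it is not in the list, then $\Pic(X)=\mathbb Z L$ and $-K_X\equiv iL$ with $i\ge\frac{n+1}2$.
\end{itemize}
\end{Corollary}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
Hypothesis $(*)$ is not used in Steps I and II. In Steps III--VII we only use that $\operatorname{char}k=0$ or that $L$ is globally generated.

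\step{Step}{I.} The Picard number.

Unpointed stable maps of genus zero and degree two to $X$ form a proper stack with finite diagonal and projective coarse space \cite{AO}. Call an irreducible component \emph{connecting} if its general member is a conic and its members join any two points of $X$. At least one such component exists. By \cite[Theorem 2.7]{EHKV}, it has a finite cover by a normal projective variety $\mathcal C$ carrying a family of stable maps. We call $\mathcal C$ a connecting family.

We have $\dim\mathcal C\ge2n-2$. A member is either a conic or \emph{degenerate}, that is, a pair of lines or a double cover of a line. The members with reducible domain form a divisor in $\mathcal C$, possibly empty, since a node has local equation $uv=t$.

Let $X^*$ be the intersection of the finitely many open sets $X^0$ given by (Q).

\smallskip
{\it Claim} 1. If a degenerate member with cycle $l+l'$ meets $X^*$, where $l=l'$ is allowed, then any two points of $X$ are joined by a chain of lines of classes $[l]$ and $[l']$. These classes span $N_1(X)$.
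\smallskip

Let $\pi$ be the quotient by $\{[l],[l']\}$. The given member lies in a fibre of $\pi$. All nearby members lie over an affine neighbourhood of its image, so they are contracted too. They join two general points, so $Z^0$ is a point. The claim follows from (N).

If no degenerate member passes through some point of $X^*$, then $\rho(X)=1$ by (N). So $\rho(X)\le2$ in all cases. If $\rho(X)=1$ and $L$ is not a generator, then $L\equiv2H$ and $(X,H)$ is line-connected. Theorem~\ref{lines} gives case (i).

From now on $\rho(X)=2$. We fix the class $Q$ of the conics in a connecting family, and we consider only connecting families of this class. Each of them has degenerate members through every point of $X^*$. By Claim 1, these are pairs of lines with independent classes.

\step{Step}{II.} Conics through a general point break in only one way.

Let $\mathcal D$ be an irreducible component of the space of reducible members $(l,l')$ of $\mathcal C$, with the two lines ordered. Then $\dim\mathcal D\ge2n-3$. After shrinking $X^*$, we may assume that if some first line $l$ of $\mathcal D$ meets $X^*$, then the first lines of $\mathcal D$ cover $X$. Take such a $\mathcal D$, and put $\alpha=[l]$ and $\beta=[l']$. Let $H_\alpha,H_\beta$ be the dual basis, with $H_\alpha\cdot\alpha=H_\beta\cdot\beta=1$. Then $L\equiv H_\alpha+H_\beta$. We show that one of $H_\alpha,H_\beta$ is nef.

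Let $\pi$ be the quotient by $\alpha$. For $x\in X^*$, let $F_x$ be the fibre through $x$, and let $V_x$ be the union of the $\beta$-lines meeting $F_x$. Curves in $F_x$ have class proportional to $\alpha$. A curve in $V_x$ comes from a ruled surface of $\beta$-lines with a section mapping into $F_x$. By Lemma~\ref{ruled}(i), both $H_\alpha$ and $H_\beta$ are nef on $V_x$.

Let $R\subset X\times X$ be the union of the sets $l\times l'$. It is closed and irreducible, and its fibre $R_x$ over $x\in X^*$ lies in $V_x$. We claim that $\dim R\ge2n-1$. The triples $((l,l'),x\in l,y\in l')$ form a variety of dimension at least $2n-1$. Take a general triple and keep $x,y$ fixed. The node lies both on an $\alpha$-line through $x$ and on a $\beta$-line through $y$. By (N), this leaves finitely many positions for it. The node differs from $x$ and $y$, so there are finitely many choices for $l$ and $l'$. This proves the claim.

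If $R=X\times D$ for some $D\subseteq X$, then $R_x$ contains every $l'$, and so meets every $l$.

Otherwise $R$ is a divisor dominating both factors, and the lines $l'$ cover $X$. The fibres $R^y$ and $R^{y'}$ over two general points of the second factor are divisors without common component. So, as $y$ runs over a general conic of $\mathcal C$, the divisors $R^y$ move and cover $X$. This says that $R_x$ meets the general member of $\mathcal C$, hence every member. As $\mathcal D$ is irreducible, $R_x$ meets all the lines $l$ or all the lines $l'$.

Thus $X$ is covered by $\alpha$-lines meeting $V_x$, or by $\beta$-lines meeting $V_x$. In the first case, any curve comes from a ruled surface of $\alpha$-lines with a section $\sigma$ mapping into $V_x$. Its class is $\lambda[\sigma]+\lambda'\alpha$ with $\lambda\ge0$ (cf.\ \cite[Lemma 1.4.5]{BSW}), so $H_\beta$ is nef. In the second case $H_\alpha$ is nef, for the same reason.

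Suppose that two different pairs $\{\alpha,\beta\}$ and $\{\alpha',\beta'\}$ arise in this way, possibly from different connecting families. They lie on the affine line $L=1$ and have the same midpoint $Q/2$. So one pair, say $\{\alpha,\beta\}$, lies strictly between the points of the other. Then no non-zero nef class vanishes on $\alpha$ or on $\beta$, a contradiction. We have proved:

\smallskip
{\it Claim} 2. There are classes $\alpha,\beta$ such that every member of a connecting family that meets $X^*$ is a conic, or the union of an $\alpha$-line and a $\beta$-line. The lines of at least one of the two classes cover $X$.

\step{Step}{III.} Scrolls.

Assume that the $\alpha$-lines cover $X$, and fix a connecting family $\mathcal C$. Let $\pi:X^0\to Z^0$ be the quotient by $\alpha$. Its fibres have dimension $a\ge1$, and $b=\dim Z^0=n-a\ge1$.

For a non-constant rational map $\gamma:\p^1\map Z^0$, let $T_\gamma\subset X\times\p^1$ be the closure of the union of the sets $\pi^{-1}(\gamma(t))\times\{t\}$, with its reduced structure. It is a variety of dimension $a+1$, finite over $X$. Let $h$ be the class of a fibre of $T_\gamma\to\p^1$.

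Take a general conic $C_0$ of $\mathcal C$ and general points $x,y\in C_0$. Parametrize $C_0$ so that $0\mapsto x$ and $\infty\mapsto y$, and put $\gamma=\pi|_{C_0}$. Choose an irreducible proper family $P$ of members of $\mathcal C$ with two marked points, containing $(C_0,x,y)$, such that the first point always maps to $x$ and the second sweeps out $F_y$.

Let $B\to P$ be a smooth projective curve passing through $(C_0,x,y)$. Resolve the total space of the family over $B$, and in each reducible fibre contract everything except the $\beta$-line. By Claim 2, the contracted curves map to points or to $\alpha$-lines. So on the resulting $\p^1$-bundle, the map induced by $\pi$ is defined along both marked sections, and contracts them to $\pi(x)$ and $\pi(y)$. By Lemma~\ref{ruled}(ii), every conic of $P$ has a parametrization in which it projects to $Z^0$ by the same map $\gamma$. It therefore lifts to a section of degree two of $T_\gamma\to\p^1$ through $(x,0)$.

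The values of these sections at $\infty$ are dense in $F_y$. Hence the sections of degree two through $(x,0)$ sweep out a dense subset of $T_\gamma$. In particular, the general fibre of $T_\gamma$ is generically reduced.

Moreover, every point $x'\in F_x$ lies on a limit of such sections. A limit consists of a section and at most one line in a fibre, and the section meets the fibre over $0$ only once. So $x$ and $x'$ lie on a line. Thus the general fibre of $\pi$ is line-connected, and its normalization is $\p^a$ by Theorem~\ref{lines}. The reduced fibre is itself $\p^a$. In characteristic zero this holds because it is normal. If $L$ is globally generated, it holds because the fibre maps finitely and birationally onto a linear space. We shrink $Z^0$ so that all reduced fibres are $(\p^a,\O(1))$.

By Lemma~\ref{bundle}, the normalization of $T_\gamma$ is $\p(\E)$ with $\E=\bigoplus\O(a_i)$ and $a_i\ge1$. Sections of degree two are surjections $\E\to\O(2)$, and those through one point sweep out a dense subset. This forces $a_i\le2$ for all $i$. The restriction of such a surjection to the summands of degree two is a constant vector, determined up to a scalar by the given point. So there is at most one such summand, and
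\begin{equation}\label{types}
\E=\O(1)^{a+1}\qquad\text{or}\qquad \E=\O(1)^a\oplus\O(2).
\end{equation}

Call an arbitrary $\gamma$ \emph{short} if $L^a h\cdot T_\gamma=1$ and $L^{a+1}\cdot T_\gamma\le a+2$. By Lemma~\ref{bundle}, this means that the normalization $T$ of $T_\gamma$ is one of the scrolls \eqref{types}. We call $T$ the \emph{scroll of $\gamma$}. We shall use the following elementary properties.
\begin{itemize}
\item $T$ is $\p^a\times\p^1$ (\emph{product type}) or the blow-up of $\p^{a+1}$ along $\p^{a-1}$ (\emph{blow-up type}). The system $|L-h|$ gives the projection to $\p^a$, or the blow-down. The curves that it contracts are the sections of degree one.
\item The sections of degree two form an irreducible family joining two general points. A section of degree one, together with a line in a fibre that meets it, is a limit of this family.
\item If $\gamma=\pi|_C$ with $H_\beta\cdot C=1$, then $h\equiv H_\beta$ on $T$. The sections of degree one are then $\beta$-lines, and those of degree two have class $Q$.
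\end{itemize}
The general conic $C_0$ lies on only one component of the moduli space. So the sections of degree two of its scroll, and their limits, are members of $\mathcal C$.

\smallskip
{\it Claim} 3. Let $C$ be a conic of $\mathcal C$, or a $\beta$-line that is a component of a reducible member of $\mathcal C$. If $C$ meets $X^0$, then $\gamma=\pi|_C$ is short.
\smallskip

Indeed, $\gamma$ is a specialization of maps $\gamma_s$ given by general conics. As $\pi$ is flat, $T_\gamma$ is a component of a limit of the cycles $T_{\gamma_s}$. The classes $L$ and $h$ are nef on $X\times\p^1$, so neither of the two degrees can increase.

\step{Step}{IV.} There is a dominant rational map $\mu:\p^b\map Z^0$ whose restriction to a general line is $\pi|_C$, for a curve $C$ as in Claim 3.

Let $T$ be the scroll of a general conic. Put $\varepsilon=1$ if it has product type, and $\varepsilon=0$ otherwise. Its sections of degree one show that two general fibres of $\pi$ are joined by a family of $\beta$-lines as in Claim 3, of dimension $a-1+\varepsilon$. So there is an irreducible proper family $\mathcal L$ of such lines, whose locus $D$ meets $X^0$, with
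\[
\dim\mathcal L+2\ge2b+a-1+\varepsilon .
\]
Consequently, the lines of $\mathcal L$ through any $w\in D$ sweep out a cone whose components have dimension at least $b-1+\varepsilon+\codim D$. On the other hand, consider a subvariety that meets $X^0$ and whose curves all have class proportional to $\beta$. It is generically finite over $Z^0$, so its dimension is at most $b$.

\step{Case}{1.} $\varepsilon=1$ or $D\ne X$.

Let $W$ be a component of the cone with vertex $w\in D\cap X^0$, and let $W'$ be a component of the cone with vertex a general point $w'\in W$. Both lie in the locus of chains of two $\beta$-lines starting at $w$. By (N) and the bounds above, both are $b$-dimensional components of that locus. As $w'$ is general, $W'=W$. So two general points of $W$ are joined by a line of $\mathcal L$. By Theorem~\ref{lines}, the normalization of $W$ is $\p^b$, and we let $\mu$ be induced by $\pi$.

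\step{Case}{2.} $\varepsilon=0$ and $D=X$.

Now the $\beta$-lines cover $X$, so Step III applies to the quotient $\pi'$ by $\beta$. Its fibres contain the cones above, so they have dimension $a'\ge b-1$. Curves contracted by $\pi'$ have degree zero for $H_\alpha\equiv L-h$, so they do not cover $T$. Hence $\pi'$ is generically finite on $T$ and $n-a'\ge a+1$. Thus $a'=b-1$.

Let $T'$ be the scroll of a general conic with respect to $\pi'$. It has dimension $b$. If it had product type, the $\alpha$-lines through a general point $x$ would meet the general fibre of $\pi'$. Then $F_x$ would dominate the base of $\pi'$, which has dimension $a+1$. This is impossible, so $T'$ is a blow-up of $\p^b$. As before, $\pi$ is generically finite on $T'$. General lines of $\p^b$ are sections of degree two of $T'$, hence conics of $\mathcal C$. We take for $\mu$ the composite $\p^b\map T'\map Z^0$.

\step{Step}{V.} A finite cover of $X$ that maps to $\p^b$.

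Take the closure in $X\times\p^b$ of the union of the sets $\pi^{-1}(\mu(t))\times\{t\}$, and let $Y$ be its normalization. Let $\nu:Y\to X$ and $f:Y\to\p^b$ be the projections, and put $h=f^*\O(1)$. Then $\nu$ is generically finite and $L+h$ is ample.

The scroll of a general line of $\p^b$ maps to $Y$, birationally onto its image. So two general points of $Y$ are joined by a rational curve of $h$-degree one that maps to a conic of class $Q$. These curves show that $df$ is surjective at a general point. By Lemma~\ref{bundle}, $f$ is a $\p^a$-bundle over a dense open set.

We claim that $h\equiv H_\beta$. By (N), it suffices to compare degrees on the components of a limit $\Gamma$ of these curves through a fixed general point $y$. One component $\Gamma_1$ has $h$-degree one, and the others have $h$-degree zero. The line $f(\Gamma_1)$ passes through $f(y)$, so it is not contracted by $\mu$. Hence $\nu(\Gamma_1)$ is a curve meeting $X^0$ and not contracted by $\pi$. By Claim 2, $\nu_*\Gamma_1$ is a conic or a $\beta$-line, and the other components map to points or to an $\alpha$-line. This proves the claim.

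A curve contracted by $\nu$ would now have degree zero for $L+h$. So $\nu$ is finite and $(Y,L)$ is a CC-variety. By Step I, $N_1(Y)=N_1(X)$. The scrolls show that the two classes given by Claim 2 on $Y$ are again $\alpha$ and $\beta$.

\step{Step}{VI.} We may assume that there is also a surjective morphism $g:Y\to\p^m$ with $g^*\O(1)\equiv H_\alpha$.

If the $\beta$-lines cover $Y$, apply Steps III--V to $Y$ and $\beta$. Replace $Y$ by the new cover and exchange the names of $\alpha$ and $\beta$. Then $f$ is again a morphism as constructed in Step V, and the old $f$ gives $g$.

Suppose that the $\beta$-lines do not cover $Y$, and fix a general point $t_0\in\p^b$. For any line $\ell\ni t_0$, let $T_\ell$ be the component of $f^{-1}(\ell)$ that dominates $\ell$. By specialization, its degree is at most $a+2$, so its normalization is one of the scrolls \eqref{types}. The fibre $Y_{t_0}$ is not covered by $\beta$-lines. Hence this scroll has blow-up type and degree exactly $a+2$.

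Let $y\in Y$ with $f(y)\ne t_0$, and put $\ell=\langle t_0,f(y)\rangle$. Then $y$ lies on a limit of cycles $T_{\ell_s}$, with $\ell_s$ tending to $\ell$. This limit contains $T_\ell$ and has the same degree, so it equals $T_\ell$. Thus $f^{-1}(\ell)=T_\ell$ as sets, and $f$ is equidimensional. By Lemma~\ref{bundle}, $Y=\p(\E)$, with $\E|_\ell=\O(1)^a\oplus\O(2)$ for all $\ell\ni t_0$.

Blow up $t_0$. Let $\sigma$ be the exceptional divisor and $q$ the projection to $\p^{b-1}$. Restriction to $\sigma$ gives an exact sequence of vector bundles
\[
0\to\mathcal N\to q_*(\E(-1))\to\E_{t_0}\otimes\O\to0,\qquad \mathcal N=q_*(\E(-1)(-\sigma)),
\]
where $\mathcal N$ has rank one. The subbundle $q^*\mathcal N(\sigma)\subset\E(-1)$ restricts on $\sigma$ to a subbundle $\mathcal N(-1)\subset\E_{t_0}\otimes\O$. At the point $\ell$, this is the equation of the hyperplane of $Y_{t_0}$ met by the $\beta$-lines over $\ell$. These hyperplanes do not cover $Y_{t_0}$, so they coincide. Hence $\mathcal N=\O(1)$ and the sequence splits.

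It follows that $q_*(\E(-1))$, and therefore $\E(-1)$, is globally generated. Let $g:Y\to\p^m$ be given by $|L-h|$. It maps conics to lines, so its image is linear, and $g$ is surjective.

\step{Step}{VII.} The variety $Y$ is in the list.

The morphism $(g,f):Y\to\p^m\times\p^b$ is finite, and it embeds the general fibre of $f$ as a linear subspace of $\p^m$. So it is birational onto its image, and it defines a rational map from $\p^b$ to the Grassmannian of $a$-planes in $\p^m$. On a general line with scroll $T$, this map has Pl\"ucker degree $(L-h)^{a+1}\cdot T\le1$. It is therefore constant or given by linear forms, and its image is dense in a linear subspace of the Grassmannian. The $a$-planes of such a subspace contain a common $\p^{a-1}$ or lie in a common $\p^{a+1}$.

Recall that $g$ is surjective. In the first case, the image of $Y$ is $X_{m,b,c}$ with $c=m-a$, in suitable coordinates. In the remaining case $m=a+1$, and the image is a divisor $\sum_{i\le c}x_iy_i=0$ with $c\ge1$; for $c=1$ this is $X_{m,b,1}$. All these varieties are normal, so $(g,f)$ is an embedding. Each has a resolution that is a tower of projective bundles, so numerically trivial line bundles on $Y$ are trivial. Hence $L=\O(1,1)$. Note that all fibres of $f$ and $g$ are linear spaces.

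\step{Step}{VIII.} The cover $\nu$ is an isomorphism.

Since $X$ is normal, it suffices to show that $\nu$ is birational. Suppose first that $\nu$ is not generically injective. Then $Y\times_XY$ has a component, other than the diagonal, that dominates $X$. Let $\Xi$ be this component, with its finite surjective projections $p_1,p_2:\Xi\to Y$. Let $\Phi\subsetneq\Xi$ be the closed set where $p_1=p_2$.

Assume that $fp_1(\xi)=fp_2(\xi)=t$ for some $\xi\in\Xi$. As $Y$ is normal, going-down gives a subvariety $\Sigma\ni\xi$ with $p_1(\Sigma)=Y_t$. The class $H_\beta$ comes from $X$, so $fp_1$ and $fp_2$ contract the same curves. Hence $p_2(\Sigma)=Y_t$ as well. The linear space $Y_t$ has degree one, so $\nu$ maps it birationally onto its image. Therefore $p_1=p_2$ on $\Sigma$, and $Y_t\subset p_1(\Phi)$. The same argument applies to $g$.

The image of $(fp_1,fp_2)$ in $\p^b\times\p^b$ has dimension at least $b$, so it meets the diagonal. By the previous paragraph, $p_1(\Phi)$ is non-empty, and it is a union of fibres of $f$ and also a union of fibres of $g$. By Claim 1, any two points of $Y$ are joined by a chain of such fibres. So $p_1(\Phi)=Y$, contradicting $\Phi\ne\Xi$. This completes the proof in characteristic zero.

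In positive characteristic, let $\varphi$ be the birational morphism given by $|L|$ on $X$. Suppose that $\nu$ is inseparable. Then $d\nu$ kills a non-zero tangent vector $v$ at a general point $y\in Y$. Let a second point tend to $y$ in the direction $v$. We obtain a flat limit $C$ of conics of $Y$ that contains the length two scheme $(y,v)$. It has bidegree $(1,1)$, so it is a reduced plane conic in the embedding of $Y$ by $|L|$.

The finite morphism $\varphi\nu$ is a linear projection whose centre meets the tangent line spanned by $v$. So it maps $C$ onto a line. It embeds every line of $Y$, so if $C$ is reducible, then $y$ is its node. Thus every component of $C$ passes through $y$. Since $\varphi$ is an isomorphism over a neighbourhood of $\varphi\nu(y)$, we get $\nu_*C=2l$ for a line $l$ of $X$. This cycle is a degenerate member of a connecting family, and it meets $X^*$. Claim 1 gives $\rho(X)=1$, a contradiction.
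\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{cor}}]
(i) The normalization of $X$ is a CC-variety satisfying $(*)$, and its Picard number is at least $\rho(X)$.

(ii) Let $\widetilde X\to X$ be a resolution. It is rationally connected, so numerically trivial line bundles on it, and hence on $X$, are trivial. The strict transform of a general conic is very free, so its anticanonical degree is at least $n+1$. The discrepancies are non-negative, so $-K_X\cdot Q\ge n+1$. This settles the case $\rho(X)=1$.

The varieties in (iii) and (iv), and the smooth ones in (ii), are Fano. A singular one in (ii) is covered by lines of both classes $\alpha$ and $\beta$. General such lines are free on $\widetilde X$, so $-K_X$ is positive on both classes. These classes span the cone of curves, so $-K_X$ is ample.
\end{proof}

The next two results show that neither hypothesis in Corollary~\ref{cor}(ii) can be dropped. The first is modelled on the excess of lines on Fermat hypersurfaces of degree $q+1$; see \cite[Chapter 2]{De}. Here two different powers of Frobenius are combined.

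\begin{Proposition}\label{charp}
Let $\operatorname{char}k=p>0$, let $q>1$ be a power of $p$, and let $n\ge12q+17$. There is a smooth conic-connected hypersurface of degree $q^2+q+1$ in $\p^{n+1}$. In particular, smooth CC-varieties with ample canonical bundle exist over $k$ in all sufficiently large dimensions.
\end{Proposition}

\begin{proof}
Put $d=q^2+q+1$. Let $\mathcal S$ be the span of the monomials $x_iM^q$ and $Mx_i^{q^2}$, where $M$ is a monomial of degree $q+1$ in $x_0,\dots,x_{n+1}$. This space is stable under linear changes of coordinates. It contains $\sum x_i^d$, so its general member is smooth.

Let $e_0,e_1$ be the first two coordinate points. The triples consisting of a form in $\mathcal S$ and two distinct zeros of it form a vector bundle over the homogeneous space of pairs of points. So it suffices to find a conic through $e_0,e_1$ on the general $F\in\mathcal S$ vanishing at these points. Such an $F$ is a general combination of the monomials of $\mathcal S$ other than $x_0^d$ and $x_1^d$.

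We look for a conic $(1:t^2:tu_2:\dots:tu_{n+1})$ with $0\ne u\in k^n$. Give $x_0$ weight $0$, give $x_1$ weight $2$, and give the other variables weight $1$. Then
\[
F(1,t^2,tu)=\sum_wP_w(u)\,t^w,
\]
where $P_w$ involves only the coefficients of the monomials of weight $w$. The weights that occur have the form $i+qj$ or $j+q^2i$, with $0\le i\le2$ and $0\le j\le2q+2$, and they differ from $0$ and $2d$. Their number $r$ is thus at most $12q+16<n$.

Each of these weights is attained by a monomial involving one of $x_2,\dots,x_{n+1}$. To see this, take a monomial in $x_0,x_1$ alone. If $M$ involves both variables, replace a factor $x_0x_1$ of $M$ by $x_2^2$. Otherwise, up to exchanging $x_0$ and $x_1$, the monomial is
\[
x_1(x_0^{q+1})^q=(x_1x_0^q)\,x_0^{q^2}\qquad\text{or}\qquad x_0^{q+1}x_1^{q^2}=x_0\,(x_0x_1^q)^q,
\]
and we are back in the previous case. So $P_w$ has positive degree $d_w$.

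Replacing all of $x_2,\dots,x_{n+1}$ by a single $x_s$ preserves $\mathcal S$ and the weight. Hence the leading form of $P_w$ is a general member of a linear system containing every $u_s^{d_w}$, which is base point free on $\p^{n-1}$. The $r$ leading forms are chosen independently, so they cut out a set of dimension $n-1-r$. The homogenized equations $P_w=0$ cut out a set of dimension at least $n-r\ge1$ in $\p^n$. So there are infinitely many affine solutions $u$, and any non-zero one gives a smooth conic.

The canonical bundle is $\O(q^2+q-1-n)$. For the last assertion, choose $q$ with $\sqrt n\le q<p\sqrt n$.
\end{proof}

\begin{Proposition}\label{normal}
Over any $k$ and for every $n\ge12$, there is a normal conic-connected hypersurface $X\subset\p^{n+1}$ with $K_X=\O_X(n-11)$.
\end{Proposition}

\begin{proof}
Put $e=n-5$, and let $f_0,\dots,f_e$ be general ternary forms of degree $e$. They have no common zero, and they restrict to a basis of the forms of degree $e$ on a general line. In coordinates $x_1,x_2,x_3,w_1,w_2,w_3,y_0,\dots,y_e$, define $X$ by
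\[
\sum_{i=0}^e y_i\,f_i(x_1w_1,x_2w_2,x_3w_3)=0 .
\]
Its singular locus lies in $\{x_1w_1=x_2w_2=x_3w_3=0\}$, which has dimension $n-2$. So $X$ is a normal variety. Its degree is $2n-9$, which gives the formula for $K_X$.

Given two general points of $X$, choose polynomials $\ell_j(t)$, $m_j(t)$ of degree one such that
\[
x_1=\ell_2\ell_3,\qquad x_2=\ell_1\ell_3,\qquad x_3=\ell_1\ell_2,\qquad w_j=\ell_jm_j
\]
have the coordinates of the two points as constant terms and as coefficients of $t^2$. Then $x_jw_j=\ell_1\ell_2\ell_3m_j$, and $m=(m_1,m_2,m_3)$ parametrizes a general line of $\p^2$. Put $y_i=a_i+b_it+c_it^2$, with $a_i,c_i$ prescribed by the two points.

Since both points lie on $X$, we have $\sum(a_i+c_it^2)f_i(m(t))=tG(t)$ with $\deg G\le e$. We can therefore solve $\sum b_if_i(m(t))=-G(t)$ for the $b_i$. This gives a rational curve of degree at most two in $X$ through the two points. It is a conic, because $X$ is not linear.
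\end{proof}

\begin{thebibliography}{EHKV}

\bibitem[AO]{AO} D. Abramovich, F. Oort, \emph{Stable maps and Hurwitz schemes in mixed characteristics}, Contemp. Math. 276 (2001), 89--100.

\bibitem[ABW]{ABW} M. Andreatta, E. Ballico, J. Wi\'sniewski, \emph{Two theorems on elementary contractions}, Math. Ann. 297 (1993), 191--198.

\bibitem[BSW]{BSW} M. Beltrametti, A. Sommese, J. Wi\'sniewski, \emph{Results on varieties with many lines and their applications to adjunction theory}, Lecture Notes in Math. 1507, Springer, 1992, 16--38.

\bibitem[Ca]{Ca} F. Campana, \emph{Cor\'eduction alg\'ebrique d'un espace analytique faiblement k\"ahl\'erien compact}, Invent. Math. 63 (1981), 187--223.

\bibitem[De]{De} O. Debarre, \emph{Higher-dimensional algebraic geometry}, Springer, 2001.

\bibitem[EHKV]{EHKV} D. Edidin, B. Hassett, A. Kresch, A. Vistoli, \emph{Brauer groups and quotient stacks}, Amer. J. Math. 123 (2001), 761--777.

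\bibitem[HN]{HN} A. H\"oring, C. Novelli, \emph{Mori contractions of maximal length}, Publ. Res. Inst. Math. Sci. 49 (2013), 215--228; arXiv:1201.4009.

\bibitem[IR]{IR} P. Ionescu, F. Russo, \emph{Conic-connected manifolds}, J. Reine Angew. Math. 644 (2010), 145--157; arXiv:math/0701885.

\bibitem[KK]{KK} Y. Kachi, J. Koll\'ar, \emph{Characterizations of $\p^n$ in arbitrary characteristic}, Asian J. Math. 4 (2000), 115--121; arXiv:math/0003230.

\bibitem[KS]{KS} Y. Kachi, E. Sato, \emph{Polarized varieties whose points are joined by rational curves of small degrees}, Illinois J. Math. 43 (1999), 350--390.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[MMT]{MMT} S. Marchesi, A. Massarenti, S. Tafazolian, \emph{Covered by lines and conic connected varieties}, arXiv:1105.5918.

\bibitem[OP]{OP} G. Occhetta, V. Paterno, \emph{Rationally cubic connected manifolds I: manifolds covered by lines}, arXiv:1003.4936.

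\bibitem[Pa]{Pa} V. Paterno, \emph{Special rationally connected manifolds}, Ph.D. thesis, Universit\`a di Trento, 2009.

\end{thebibliography}

\end{document}
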